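\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\,{\rm d}}

\title{Exact Maximum Bound Principle for Exponential Integrator\\ Finite Element Methods of Arbitrary Degree without Angle Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove that the classic Galerkin method for the heat equation obeys the maximum principle exactly after a waiting time proportional to the mesh size $h$. This holds for Lagrange elements of every degree, with the consistent mass matrix, on all quasi-uniform meshes of Lipschitz polyhedra in up to three dimensions. The boundary condition may be Dirichlet, Neumann or periodic, and no angle condition is needed. The proof shows that the finite element semigroup at time $t$ differs from a Markov operator by a term exponentially small in $t/h^2$. For semilinear parabolic equations, we deduce that the stabilized exponential integrator finite element schemes with one and two stages preserve the maximum bound for time steps $\tau\ge Ch$, with an additional upper bound on $\tau$ for general three-dimensional meshes. We also obtain bound-preserving schemes of arbitrarily high order in both space and time, with no lumping, limiter or cut-off. Finally, we show that the order $h$ of the waiting time is sharp.
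\end{abstract}

\section{Introduction}

This paper concerns finite element approximations of the equation
\begin{equation}\label{model}
u_t=D\Delta u+f(t,u),\qquad x\in\Omega,\ t\ge0,
\end{equation}
where $\Omega\subset\mathbb R^d$ with $d\le3$, and $D>0$. Many models of this form satisfy a maximum bound principle (MBP): if $|u|\le\beta$ initially, then $|u|\le\beta$ for all time. The Allen--Cahn equation is the standard example. With the logarithmic Flory--Huggins potential, a scheme that loses the bound may not even be defined at the next step.

Exponential integrators are well suited to preserving the MBP. Du, Ju, Li and Qiao \cite{DJLQ} proved it for stabilized exponential time differencing schemes of orders one and two. Higher orders in time were reached by integrating factor Runge--Kutta (IFRK) methods \cite{JLQY} and by the integrators of \cite{QZZ}. These arguments need a spatial operator that generates a contraction semigroup in the maximum norm. In practice this means second-order differences, or mass-lumped linear elements under an angle condition. Higher orders in space have been obtained by cutting off the nodal values \cite{LYZ}, and for a fourth-order scheme on uniform grids \cite{SZ}. Huang, Ju and Xu \cite{HJX} introduced the exponential integrator finite element (EIFE) method, which keeps the consistent mass matrix. They pointed out that the lack of a discrete MBP is an obstacle for classic finite elements.

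The obstacle is already present for $f=0$. The positive results go back to Fujii \cite{Fujii} and require linear elements and angle conditions; see the survey \cite{BJK}. For higher degrees, even the elliptic maximum principle is very restrictive \cite{HM}. Thom\'ee and Wahlbin \cite{TW} showed that the semi-discrete Galerkin method with linear elements cannot satisfy the maximum principle for all $t>0$. Chatzipantelidis, Horv\'ath and Thom\'ee \cite{CHT} showed that, under sign conditions on the matrices of a fixed mesh, positivity returns after a threshold time, and they computed such thresholds. Leykekhman and Pruitt \cite{LP} proved positivity of the discrete elliptic Green's function with an interior pole, for linear elements in the plane. For the parabolic problem on general meshes, the available substitute is maximum-norm stability with an unspecified constant or a logarithmic factor \cite{STW,Li}, which does not yield an invariant interval.

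In this paper, we show that the maximum principle fails only during a short initial layer, whatever the degree and the angles of the mesh. Let $\Gamma_h(t)$ be the Galerkin solution operator of the heat equation. Theorem \ref{thm:kernel} gives
\[
\|\Gamma_h(t)\|_{L^\infty\to L^\infty}\le 1+Ce^{-ct/h^2}\quad(t\ge0),
\qquad
\|\Gamma_h(t)\|_{L^\infty\to L^\infty}\le1\quad(t\ge C_*h).
\]
For Neumann and periodic conditions, the discrete heat kernel also has two-sided Gaussian bounds in the region $t\ge Ch(h+{\rm dist}(x,y))$. An exponential integrator can step across the initial layer. This gives the exact MBP for the stabilized EIFE schemes (Theorem \ref{thm:eife}) and for IFRK schemes of every order (Theorems \ref{thm:ifrk} and \ref{thm:error}). Theorem \ref{thm:sharp} shows that the elements of \cite{HJX} violate the maximum principle at every time $0<t\le ch$. We know of no earlier parabolic maximum principle for the unmodified Galerkin method that is free of conditions on both the angles and the degree.

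Standard error estimates cannot give this result. At time $t\eqsim h$ the exact kernel is as small as $e^{-c/h}$, far below any power of $h$. We argue in two steps instead. First we construct a function $J$ of the discrete Laplacian that is exactly a Markov operator and whose symbol is strictly log-concave at the origin. Then we use the log-concavity to write $\Gamma_h(t)$ as a convex combination of powers of $J$, up to an exponentially small remainder. The argument borrows exponential weights from Davies \cite{Davies}, chaining from \cite{FS}, and Lorenz's idea \cite{Lorenz} of factoring an operator into inverse-positive factors. The saddle point argument is of the type used for coefficients of large powers in \cite{DeA}.

Section \ref{sec:method} describes the schemes. Section \ref{sec:kernel} studies the finite element semigroup, and Section \ref{sec:mbp} proves the fully-discrete MBP. Sharpness is shown in Section \ref{sec:sharp}, and Section \ref{sec:con} concludes.

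\section{Exponential integrator finite element methods on general meshes}\label{sec:method}

Let $\Omega$ be a bounded connected Lipschitz polyhedron with the homogeneous Dirichlet or Neumann condition, or a box with the periodic condition. We rescale time so that $D=1$. The $H^s$-norm is written $\|\cdot\|_s$ and the maximum norm $\|\cdot\|_\infty$. Unless stated otherwise, the positive constants $c,C$ depend only on $\Omega$ and on the quantities in Assumption \ref{as:mesh}. We write $a\lesssim b$ for $a\le Cb$, and $a\eqsim b$ if also $b\lesssim a$.

\begin{assumption}\label{as:mesh}
The meshes consist of simplices or of parallelepipeds of diameter at most $h$. They are conforming, shape regular and quasi-uniform. The finite element functions are continuous and piecewise in $\mathbb P_k$, respectively $\mathbb Q_k$, for a fixed $k\ge1$.
\end{assumption}

\begin{assumption}\label{as:f}
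There are $\beta>0$ and $\kappa\ge0$ such that $f(t,\pm\beta)=0$ and $f(t,\cdot)$ is $\kappa$-Lipschitz on $[-\beta,\beta]$ for every $t$.
\end{assumption}

The double-well and Flory--Huggins nonlinearities both satisfy Assumption \ref{as:f}. In the proofs we set $f=0$ for $|u|>\beta$. This is harmless, since all stages will be shown to stay in $[-\beta,\beta]$.

\subsection{Galerkin semi-discretization in space}

We treat the three boundary conditions together on a space $X$ without boundary. In the periodic case, $X$ is the torus. Otherwise, $X$ consists of two copies of $\overline\Omega$ glued along $\partial\Omega$, each carrying the given mesh, and $H^1(X)$ consists of pairs of $H^1$ functions with equal traces. Let $V_h\subset H^1(X)$ be the finite element space.

Under the exchange of the two copies, the even functions in $V_h$ form the Neumann finite element space and the odd ones form the Dirichlet space. On the second copy we use the reaction term $f(t,u)$ in the Neumann case and $-f(t,-u)$ in the Dirichlet case. Assumption \ref{as:f} holds on both copies. All schemes below preserve the parity, so they restrict to the usual schemes on $\Omega$.

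Let $L=-\Delta$ and $L_h$ be the self-adjoint operators defined by $\int_X\nabla v\cdot\nabla w$ on $H^1(X)$ and on $V_h$. Let $P_h$ be the $L^2$ projection onto $V_h$ and $I_h$ the nodal interpolation. Set
\[
\Gamma(t)=e^{-tL},\qquad \Gamma_h(t)=e^{-tL_h}P_h .
\]
Both are symmetric and preserve constants. We identify an integral operator $A$ with its kernel $A(x,y)$. Products of operators are compositions, whereas inequalities, $|A|$ and $A^\pm=\max(\pm A,0)$ are understood pointwise. For operators containing the identity, $A\ge B$ means that $A-B$ preserves nonnegativity.

Let $\rho=\rho(x,y)$ be the geodesic distance on $X$. We use two known facts. First, $X$ is compact, connected and locally bi-Lipschitz to $\mathbb R^d$. Hence balls of radius $r\lesssim1$ have volume $\eqsim r^d$ and satisfy the Poincar\'e inequality. By \cite{Sturm}, this implies
\begin{equation}\label{gauss}
t^{-d/2}e^{-C\rho^2/t}\lesssim\Gamma(t)\lesssim t^{-d/2}e^{-c\rho^2/t},\qquad 0<t\le4 .
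\end{equation}
Second, there is $\alpha\in(\frac12,1]$ such that $\|v\|_{1+\alpha}\lesssim\|v-\Delta v\|_{\alpha-1}$ for solutions of the homogeneous Dirichlet and Neumann problems on $\Omega$ \cite{Dauge}. For the torus and for convex domains, $\alpha=1$. Splitting $v$ into its even and odd parts and interpolating, we get
\begin{equation}\label{reg}
\|v\|_{1+\alpha}\lesssim\|v\|_1^{1-\alpha}\|(I+L)v\|_0^\alpha,\qquad v\in{\rm dom}(L),
\end{equation}
where the norm on the left is taken on each copy of $\Omega$.

\subsection{Exponential integrators in time}

Let $\tau>0$, $t_n=n\tau$ and $f_\kappa(t,u)=f(t,u)+\kappa u$. As in \cite{DJLQ}, we write \eqref{model} in the stabilized form $u_t+(L+\kappa)u=f_\kappa(t,u)$. Define $E=e^{-\kappa\tau}\Gamma_h(\tau)$ and
\[
\Phi_1=\int_0^\tau\frac s\tau\, e^{-\kappa s}\Gamma_h(s)\dd s,\qquad
\Phi_2=\int_0^\tau\Big(1-\frac s\tau\Big)e^{-\kappa s}\Gamma_h(s)\dd s,\qquad
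\Phi_0=\Phi_1+\Phi_2 .
\]
The one-stage scheme of \cite{HJX} (EIFE1) is $u_h^{n+1}=U^n$, where
\begin{equation}\label{eife1}
U^n=Eu_h^n+\Phi_0f_\kappa(t_n,u_h^n).
\end{equation}
The two-stage scheme with nodes $0$ and $1$ (EIFE2) is
\begin{equation}\label{eife2}
u_h^{n+1}=Eu_h^n+\Phi_1f_\kappa(t_n,u_h^n)+\Phi_2f_\kappa(t_{n+1},U^n).
\end{equation}

For higher orders, take an explicit $s$-stage Runge--Kutta method with coefficients $a_{ij}$, weights $a_{s+1,j}$ and nodes $c_i=\sum_ja_{ij}$. Thus $c_1=0$ and $c_{s+1}=1$. We require
\begin{equation}\label{nodes}
c_i>0\ \text{ for } i\ge2,\qquad c_j\le c_i\ \text{ whenever } a_{ij}\ne0 .
\end{equation}
The coefficients may have either sign. The IFRK scheme is $U_1=u_h^n$, $u_h^{n+1}=U_{s+1}$, and
\begin{equation}\label{ifrk}
U_i=\Gamma_h(c_i\tau)u_h^n+\tau\sum_{j<i}a_{ij}\Gamma_h\big((c_i-c_j)\tau\big)f(t_n+c_j\tau,U_j),\qquad 2\le i\le s+1 .
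\end{equation}
The classical fourth-order method satisfies \eqref{nodes}. So does the Richardson extrapolation of the explicit Euler method with $1,\dots,p$ substeps, which has order $p$. Every order is therefore available.

\section{Positivity analysis of the finite element semigroup}\label{sec:kernel}

\subsection{Preliminary lemmas}

We begin with a relative bound for the time derivative of the exact kernel.

\begin{lemma}\label{lem:dt}
For $0<t\le4$, we have $t|\partial_t\Gamma(t)|\lesssim(1+\rho^2/t)^2\,\Gamma(t)$.
\end{lemma}

\begin{proof}
Let $t/2\le s<t$ and $\sigma=c(t-s)$ with $c$ small. By \eqref{gauss}, $\Gamma(\sigma)\lesssim\Gamma(\sigma+t-s)$. Composing with $\Gamma(s-\sigma)\ge0$ gives $\Gamma(s)\lesssim\Gamma(t)$.

Fix $x,y$ and set $F(z)=\Gamma(tz)(x,y)$. We have just shown that $0\le F\lesssim F(1)$ on $[\frac12,1]$. The function $F$ is holomorphic for ${\rm Re}\,z>0$. The eigenfunction expansion and the Cauchy--Schwarz inequality give $|F(z)|\lesssim t^{-d/2}$ for ${\rm Re}\,z\ge\frac14$. Hence its Taylor polynomial of degree $m$ at $\frac34$ has error $\lesssim m2^{-m}t^{-d/2}$ in $C^1[\frac12,1]$. By \eqref{gauss}, this error is at most $F(1)$ for some $m\lesssim1+\rho^2/t$. Markov's inequality for polynomials now gives $|F'(1)|\lesssim m^2F(1)$.
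\end{proof}

\begin{lemma}\label{lem:fe}
There are $\nu_0,\gamma>0$ with the following properties.
\begin{itemize}
\item[\rm(i)] If $h\le\ell\le2$ and $|F(\lambda)|\le(1+\lambda)^{-2}$ on $[0,\infty)$, then $|F(\ell^2L_h)P_h|\lesssim\ell^{-d}$.
\item[\rm(ii)] If $t\ge0$ and $0\le\omega\le\nu_0/h$, then $|\Gamma_h(t)|+t|\partial_t\Gamma_h(t)|\lesssim h^{-d}e^{C\omega^2t-\omega\rho}$.
\item[\rm(iii)] If $h^2\le t\le4$, then
\[
|\Gamma_h(t)-\Gamma(t)|+t|\partial_t\Gamma_h(t)-\partial_t\Gamma(t)|
\lesssim (h/\sqrt t)^\gamma\, t^{-d/2}e^{-c\min(\rho^2/t,\ \rho/h)} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $S=(I+\ell^2L)^{-1}$ and $S_h=(I+\ell^2L_h)^{-1}P_h$. Take $\|g\|_0=1$ and set $v=Sg$, $v_h=S_hg$. By \eqref{reg}, $\|v\|_{1+\alpha}\lesssim\ell^{-1-\alpha}$. The interpolation estimates and C\'ea's lemma give
\[
\|w\|_0+\ell\|\nabla w\|_0\lesssim(h/\ell)^\alpha\qquad\text{for } w=v-I_hv\ \text{ and }\ w=v-v_h .
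\]
For $w=I_hv-v_h$, the inverse and Sobolev inequalities give
\[
\|w\|_\infty\lesssim h^{-d/6}\|w\|_{L^6}\lesssim h^{-d/6}\ell^{-d/3}\big(\|w\|_0+\ell\|\nabla w\|_0\big).
\]
Also $\|v-I_hv\|_\infty\lesssim h^{1+\alpha-d/2}\|v\|_{1+\alpha}$. Since $d\le3$, we obtain
\begin{equation}\label{res}
\|S-S_h\|_{L^2\to L^2}+\ell^{d/2}\|S-S_h\|_{L^2\to L^\infty}\lesssim(h/\ell)^{\alpha-1/2}.
\end{equation}
The formula $S=\int_0^\infty e^{-s}\Gamma(s\ell^2)\dd s$ and \eqref{gauss} give $\|S\|_{L^2\to L^\infty}\lesssim\ell^{-d/2}$. By \eqref{res}, the same holds for $S_h$. By symmetry, all these bounds also hold from $L^1$ to $L^2$. Assertion (i) follows because $F(\ell^2L_h)P_h=S_hBS_h$ with $\|B\|_{L^2\to L^2}\le1$.

(ii) Fix $y$ and let $w=e^{\omega\rho(\cdot,y)}$. Denote by $w_K$ its value at the center of an element $K$. If $v\in V_h$ and $\omega h\le1$, then $\xi=I_h(w^2v)-w_K^2v$ satisfies
\[
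\|\xi\|_{0,K}+h\|\nabla\xi\|_{0,K}\lesssim\omega h\,w_K^2\|v\|_{0,K}.
\]
Let $(z+L_h)v=P_hg$ with $|\arg z|\le3\pi/4$. Put $Y_0^2=\sum_Kw_K^2\|v\|_{0,K}^2$ and $Y_1^2=\sum_Kw_K^2\|\nabla v\|_{0,K}^2$. Testing with $I_h(w^2v)$ yields
\[
|z|Y_0^2+Y_1^2\lesssim|zY_0^2+Y_1^2|\lesssim\omega h|z|Y_0^2+\omega Y_0Y_1+\|wg\|_0Y_0 .
\]
Hence $|z|\,\|wv\|_0\lesssim\|wg\|_0$, provided that $\omega h\le\nu_0$ is small and $|z|\ge C\omega^2$.

Now use $\Gamma_h(t)=\frac1{2\pi i}\int e^{tz}(z+L_h)^{-1}P_h\dd z$. The contour consists of the arc $|z|=C\omega^2+1/t$, $|\arg z|\le3\pi/4$, and the two outgoing rays. We get
\[
\|w\Gamma_h(t)g\|_0+t\|w\,\partial_t\Gamma_h(t)g\|_0\lesssim e^{C\omega^2t}\|wg\|_0 ,
\]
which extends to $t=0$ by continuity. The kernels belong to $V_h\otimes V_h$, so the inverse inequality on the elements containing $x$ and $y$ gives (ii).

(iii) Take $\ell=\sqrt t$, and $F(\lambda)=e^{-\lambda}$ or $\lambda e^{-\lambda}$. The function $H(s)=s^{-2}F(1/s-1)$ on $(0,1]$ extends to a function in $C_c^\infty(\mathbb R)$, and
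\[
F(\ell^2L)=SH(S)S,\qquad F(\ell^2L_h)P_h=S_hH(S_h)S_h .
\]
In the operator norm of $L^2$ we have $\|e^{i\sigma S}-e^{i\sigma S_h}\|\le|\sigma|\,\|S-S_h\|$. Fourier inversion then gives $\|H(S)-H(S_h)\|\lesssim\|S-S_h\|$. By \eqref{res}, the left side of (iii) is therefore $\lesssim t^{-d/2}(h/\sqrt t)^{\alpha-1/2}$.

By (ii) with $\omega=c\min(\rho/t,1/h)$, together with \eqref{gauss} and Lemma \ref{lem:dt}, it is also
\[
\lesssim t^{-d/2}(h/\sqrt t)^{-d}e^{-c\min(\rho^2/t,\ \rho/h)} .
\]
A geometric mean of these two bounds, with a small fixed weight on the second, proves (iii).
\end{proof}

We shall twice use the following chaining bound. Let $A_1,\dots,A_N$ be nonnegative kernels with $A_i\ge b\sigma^{-d}$ for $\rho\le\sigma$, where $\sigma\le2$. Integrating over balls of radius $\sigma/3$ centered at equally spaced points of a geodesic gives
\begin{equation}\label{chain}
A_1\cdots A_N\ge(c_Xb)^N\sigma^{-d}\qquad\text{for }\rho\le N\sigma/3,
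\end{equation}
where $c_X\in(0,1]$ depends only on $X$.

For $0<\eta\le\frac14$ and $\theta=\eta^3$, define
\[
\psi(\lambda)=(1-\eta\lambda)e^{-\lambda},\qquad
\chi(\lambda)=\frac{(1-\theta)\psi(\lambda)}{1-\theta\psi(\lambda)} .
\]
Then $\chi(0)=1$, and $|\chi(\lambda)|\le|\psi(\lambda)|\le e^{-\lambda/2}$ for $\lambda\ge0$. Near the origin, $\mu=-\log\chi$ satisfies
\begin{equation}\label{concave}
\mu'(0)=\frac{1+\eta}{1-\theta}\in\Big[1,\frac43\Big],\qquad
\mu''(0)=\frac{\eta^2(1-\theta)-\theta(1+\eta)^2}{(1-\theta)^2}>0 .
\end{equation}
The factor $1-\eta\lambda$ produces the last inequality. The denominator of $\chi$ gives the kernel a slowly decaying positive tail, which will absorb the oscillations of the discretization. We also introduce the kernel
\[
G_h=h^{-d}e^{-\nu_0\rho/h}.
\]
By Lemma \ref{lem:fe}(ii) at $t=0$, we have $|P_h|\lesssim G_h$.

\begin{lemma}\label{lem:J}
There are $\eta\in(0,\frac14]$ and $\Lambda_0\ge1$ such that, if $\ell=\Lambda_0h\le1$, the operator $J=\chi(\ell^2L_h)P_h$ satisfies
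\[
J>0,\qquad J1=1,\qquad G_hJ\lesssim J .
\]
\end{lemma}

\begin{proof}
Until $\eta$ and $\Lambda_0$ are fixed, all constants are independent of them. Put $r=\rho/\ell$, $\Psi=\psi(\ell^2L)$ and $\Psi_h=\psi(\ell^2L_h)P_h$. Note that $\Psi=\Gamma(t)+\eta t\,\partial_t\Gamma(t)$ at $t=\ell^2$. By \eqref{gauss} and Lemma \ref{lem:dt}, there is $b\in(0,1]$ such that, for all small $\eta$,
\[
|\Psi|\lesssim\ell^{-d}e^{-cr^2},\qquad
\Psi\ge0\ \text{ for } r\le c\eta^{-1/4},\qquad
\Psi\ge2b\ell^{-d}\ \text{ for } r\le1 .
\]
By Lemma \ref{lem:fe}(iii),
\begin{equation}\label{psih}
|\Psi_h-\Psi|\lesssim\Lambda_0^{-\gamma}\ell^{-d}e^{-c\min(r^2,\ \Lambda_0r)} .
\end{equation}
In particular, $A=\theta\Psi_h^+$ and $B=\theta\Psi_h^-$ have norms $\lesssim\theta$ on $L^2$ and on $L^\infty$. All Neumann series below therefore converge when $\eta$ is small.

Set $b_1=c_Xb/4$, $M=3\log(1/(b_1\theta))$ and $G=\ell^{-d}e^{-Mr}$. As $\eta\to0$, the number $M$ grows only like $\log(1/\eta)$, while $\Psi^-$ vanishes for $r\le c\eta^{-1/4}$ and has Gaussian decay. We can thus fix $\eta$ so small that $\Psi^-\le\frac12b_1G$. By \eqref{psih}, we can then fix $\Lambda_0\ge2M/\nu_0$ so large that $|\Psi_h-\Psi|\le\frac12b_1G$. It follows that
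\[
|\Psi_h|\lesssim G,\qquad B\le\theta b_1G,\qquad A\ge\theta b\ell^{-d}\ \text{ for } r\le1 .
\]

Let $H_2=(I-A/2)^{-1}$ and $H_4=(I-A/4)^{-1}$. Applying \eqref{chain} to $(A/4)^N$ with $N=\lfloor3r\rfloor+1$, we find
\begin{equation}\label{dom}
H_4-I\ge\theta b_1G\ge B .
\end{equation}
The resolvent identity gives
\begin{equation}\label{resid}
(H_4-I)H_2=H_2-H_4\le H_2-I .
\end{equation}
Consequently $Z:=(A/2-B)H_2=H_2-I-BH_2$ is nonnegative. Since
\[
I-\theta\Psi_h=I-A+B=(I-Z)(I-A/2),
\]
we have $W:=(I-\theta\Psi_h)^{-1}=H_2(I-Z)^{-1}\ge I$. Using \eqref{resid} and \eqref{dom} again,
\[
W-I\ge(H_2-I)(I-Z)^{-1}\ge(H_4-I)W\ge\theta b_1GW .
\]
Conversely, $W-I=\theta\Psi_hW\lesssim GW$. Because $J=\frac{1-\theta}\theta(W-I)$, we conclude that $J\eqsim GW\ge G>0$.

By the triangle inequality, $G(x',y)\le e^{M\rho(x,x')/\ell}G(x,y)$. The same inequality holds for $GW$, and hence for $J$ up to a constant. Since $M/\ell\le\nu_0/(2h)$, integration against $G_h(x,x')$ gives $G_hJ\lesssim J$. Finally, $J1=\chi(0)=1$.
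\end{proof}

From now on $\eta$, $\Lambda_0$ and $\ell=\Lambda_0h$ are fixed. The next lemma recovers the exponential function from powers of $\chi$.

\begin{lemma}\label{lem:mix}
There is $n_0$ such that, for every real $n\ge n_0$, one can find numbers $\pi_j\ge0$, indexed by the integers $j\in[n/2,2n]$, with $\sum_j\pi_j=1$ and
\[
\Big|e^{-n\lambda}-\sum_j\pi_j\chi(\lambda)^j\Big|\lesssim e^{-cn}(1+\lambda)^{-2},\qquad\lambda\ge0 .
\]
\end{lemma}

\begin{proof}
Let $g$ be the holomorphic inverse of $\mu$ near $0$. By \eqref{concave}, $m:=g'(0)\in[\frac34,1]$ and $b:=-g''(0)>0$. Choose $\delta\in(0,1)$ such that $|g''+b|\le b/2$ on the square $|{\rm Re}\,\zeta|,|{\rm Im}\,\zeta|\le\delta$. For real $x,y\in[-\delta,\delta]$, Taylor's formula gives
\begin{equation}\label{taylor}
0\le mx-g(x)\le bx^2,\qquad {\rm Re}\,g(x+iy)\ge g(x)+by^2/4 .
\end{equation}
Let $\epsilon=\min(1/8,\ b\delta/12)$ and $j_\pm=\lfloor(m\pm\epsilon)n\rfloor$. For large $n$, the integers $j\in[j_-,j_+]$ satisfy $|j/n-m|\le2\epsilon$ and lie in $[n/2,2n]$. Let $\mathcal C_x$ be the polygonal path through $-i\delta$, $x-i\delta$, $x+i\delta$, $i\delta$. Define
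\[
\tilde\pi_j=\frac1{2\pi i}\int_{\mathcal C_x}e^{j\zeta-ng(\zeta)}\dd\zeta,\qquad j_-\le j<j_+ .
\]
These numbers are real and independent of $x$. If $|x|\le4\epsilon/b$ and $j_-\le j\le j_+$, then \eqref{taylor} shows that on the horizontal parts of $\mathcal C_x$,
\begin{equation}\label{horiz}
|e^{j\zeta-ng(\zeta)}|\le e^{n(24\epsilon^2/b-b\delta^2/4)}\le e^{-12n\epsilon^2/b}.
\end{equation}

We first prove that $\tilde\pi_j>0$. Choose $x$ with $g'(x)=j/n$. Then $|x|\le4\epsilon/b$ and $jx-ng(x)\ge-8n\epsilon^2/b$. On the vertical part of $\mathcal C_x$, substitute $\zeta=x+iy/\sqrt n$ and use \eqref{taylor} for dominated convergence. This part contributes
\[
e^{jx-ng(x)}\big(2\pi n|g''(x)|\big)^{-1/2}(1+o(1)),
\]
uniformly in $j$ as $n\to\infty$. It dominates \eqref{horiz}, so $\tilde\pi_j>0$ for large $n$.

Next let $x_0=\epsilon/(2b)$ and $0\le\sigma\le x_0/2$. Summing a geometric series gives
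\[
\sum_j\tilde\pi_je^{-j\sigma}
=\frac1{2\pi i}\int_{\mathcal C_{x_0}}e^{-ng(\zeta)}\,
\frac{e^{j_+(\zeta-\sigma)}-e^{j_-(\zeta-\sigma)}}{e^{\zeta-\sigma}-1}\dd\zeta .
\]
Move the term containing $j_+$ to $\mathcal C_{-x_0}$. This produces the residue $e^{-ng(\sigma)}$. In the two remaining integrals the denominator is bounded away from zero. Their vertical parts are $\lesssim e^{-n\epsilon^2/(4b)}$ by \eqref{taylor}, and their horizontal parts are controlled by \eqref{horiz}. With $\lambda=g(\sigma)$, this proves
\[
\sum_j\tilde\pi_j\chi(\lambda)^j=e^{-n\lambda}+O(e^{-cn}),\qquad 0\le\lambda\le\lambda_1:=g(x_0/2).
\]
In particular, $\sum_j\tilde\pi_j=1+O(e^{-cn})$. Normalize these numbers to obtain $\pi_j$, and set the remaining $\pi_j$ to zero. The claim then holds for $\lambda\le\lambda_1$. For $\lambda\ge\lambda_1>0$, both terms in the claim are at most $e^{-n\lambda/4}\lesssim e^{-cn}(1+\lambda)^{-2}$ in modulus.
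\end{proof}

\subsection{Gaussian bounds and the semi-discrete maximum principle}

\begin{theorem}[Maximum principle for the Galerkin semigroup]\label{thm:kernel}
Under Assumption \ref{as:mesh}, there are positive constants $h_0,\nu_1,C_1,C_*$ such that the following statements hold for $h\le h_0$.
\begin{itemize}
\item[\rm(i)] If $C_1h(h+\rho)\le t\le1$, then
\[
t^{-d/2}e^{-C\rho^2/t}\lesssim\Gamma_h(t)\lesssim t^{-d/2}e^{-c\rho^2/t}.
\]
\item[\rm(ii)] Let $\Theta_h(t)=h^{-d}e^{-\nu_1(t/h^2+\rho/h)}$. For all $t\ge0$,
\[
\Gamma_h(t)^-\lesssim\Theta_h(t),\qquad G_h|\Gamma_h(t)|\lesssim\Gamma_h(t)^++\Theta_h(t),
\]
and $\|\Gamma_h(t)v\|_\infty\le(1+Ce^{-\nu_1t/h^2})\|v\|_\infty$ for all $v\in L^\infty(X)$.
\item[\rm(iii)] If $t\ge C_*h$, then $\Gamma_h(t)>0$, $G_h\Gamma_h(t)\lesssim\Gamma_h(t)$, and
\[
\|\Gamma_h(t)v\|_\infty\le\|v\|_\infty\qquad\text{for all }v\in L^\infty(X).
\]
\end{itemize}
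The two norm bounds hold on $\Omega$ for each of the three boundary conditions.
\end{theorem}

\begin{proof}
Put $n=t/\ell^2$. Define $Q(t)=\sum_j\pi_jJ^j$ for $n\ge n_0$, and $Q(t)=0$ otherwise. Lemma \ref{lem:J} gives $Q(t)\ge0$ and $G_hQ(t)\lesssim Q(t)$. Moreover,
\begin{equation}\label{markov}
|\Gamma_h(t)-Q(t)|\lesssim h^{-d}e^{-ct/h^2},\qquad t\ge0 .
\end{equation}
For $n\ge n_0$ this follows from Lemmas \ref{lem:mix} and \ref{lem:fe}(i). For $n<n_0$ it follows from Lemma \ref{lem:fe}(ii).

We prove (ii) first. By \eqref{markov} and the properties of $Q(t)$, for a suitable $C$ the two kernels
\[
\Gamma_h(t)^-\qquad\text{and}\qquad\big(G_h|\Gamma_h(t)|-C\Gamma_h(t)^+\big)^+
\]
are $\lesssim h^{-d}e^{-ct/h^2}$. By Lemma \ref{lem:fe}(ii), they are also $\lesssim h^{-d}e^{C\omega^2t-\omega\rho}$ for $\omega\le\nu_0/(2h)$. Take $\omega h$ to be a small constant and form the geometric mean. This gives the kernel bounds in (ii), with some $\nu_1\le\nu_0$. The norm bound follows from $\int|\Gamma_h(t)|\dd y=1+2\int\Gamma_h(t)^-\dd y$.

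The upper bound in (i) follows from \eqref{gauss} and Lemma \ref{lem:fe}(iii), since $\rho/h\ge\rho^2/t$ when $C_1\ge1$. For the lower bound, observe that
\[
\sup_{\lambda\ge0}\,(1+j\lambda)^2\big|\chi(\lambda)^j-e^{-j\mu'(0)\lambda}\big|\to0\qquad(j\to\infty).
\]
Indeed, the convergence is uniform for bounded $j\lambda$, and both terms are at most $e^{-j\lambda/2}$ in modulus. Apply Lemma \ref{lem:fe}(i) at the scale $\ell\sqrt j$, then Lemma \ref{lem:fe}(iii) and \eqref{gauss}. We obtain a constant $j_0$ such that
\begin{equation}\label{near}
J^j\gtrsim(j\ell^2)^{-d/2}\qquad\text{for }\rho\le\ell\sqrt j,\quad j_0\le j\le2/\ell^2 .
\end{equation}

Let $C_1h(h+\rho)\le t\le1$ and $j\in[n/2,2n]$. Put $N=\lfloor18\rho^2/(j\ell^2)\rfloor+1$. Then
\[
j/N\gtrsim\min\big(t/h^2,\ t^2/(h\rho)^2\big)\ge C_1 .
\]
For large $C_1$ we thus have $n\ge n_0$ and $j/N\ge2j_0$. Write $j$ as a sum of $N$ integers in $[j/(2N),2j/N]$. Then \eqref{near} and \eqref{chain} with $\sigma=\ell\sqrt{j/(2N)}$ give $J^j\gtrsim t^{-d/2}e^{-C\rho^2/t}$. The same bound follows for $Q(t)$, with constants independent of $C_1$.

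In the present region, $\rho^2/t\le t/(C_1h)^2$ and $t/h^2\ge C_1$. For large $C_1$, both the error in \eqref{markov} and $\Theta_h(t)$ are therefore at most half of this lower bound. This proves (i), and also shows that $\Theta_h(t)\le\Gamma_h(t)$ there.

Finally, let $C_*\ge C_1(1+{\rm diam}\,X)$ and $C_*h_0\le\frac12$. For $C_*h\le t\le1$, part (i) applies to all $x,y$. Then (iii) follows from (i), (ii) and $\Gamma_h(t)1=1$. For $t>1$, write $\Gamma_h(t)$ as a product of operators with times in $[\frac12,1]$. This proves (iii) in general, and also gives $\Gamma_h(t)\eqsim1$ for $t\ge1$. The statements on $\Omega$ follow by even or odd extension.
\end{proof}

\begin{remark}
Let $y'$ be the mirror image of $y$. The Neumann and Dirichlet kernels on $\Omega$ are $\Gamma_h(t)(x,y)\pm\Gamma_h(t)(x,y')$. For $t\ge C_*h$, the Neumann kernel is thus positive and dominates the modulus of the Dirichlet kernel. We do not claim that the Dirichlet kernel itself is positive, and the MBP does not need this.
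\end{remark}

\section{Maximum bound principle of the fully-discrete schemes}\label{sec:mbp}

In this section we may enlarge $C_*$ and reduce $h_0$, always keeping $C_*h_0\le\frac12$.

\subsection{The EIFE1 and EIFE2 schemes}

The operators $\Phi_i$ involve $\Gamma_h(s)$ for small $s$, where it is not positive. The next lemma shows that the later times compensate.

\begin{lemma}\label{lem:int}
There are constants $c_*,R_0>0$ with the following property. Let $h\le h_0$, $\kappa h^2\le c_*$ and $m\in\{0,1\}$. Suppose that
\[
0\le w(s)\le s^m\ \ (s\ge0),\qquad w(s)\ge\tfrac12s^me^{-\kappa s}\ \ (0\le s\le C_*h/2).
\]
If $(d,m)\ne(3,0)$, then for all $x,y$,
\begin{equation}\label{intpos}
\int_0^\infty w(s)\Gamma_h(s)\dd s\ \ge\ \frac12\int_0^\infty w(s)\Gamma_h(s)^+\dd s\ \gtrsim\ h^{2+2m-d}e^{-\nu_1\rho/h}.
\end{equation}
If $(d,m)=(3,0)$, then \eqref{intpos} holds for $\rho\ge R_0h$, and its left side is at least $-C/h$ everywhere.
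\end{lemma}

\begin{proof}
Put $R=\rho/h$. Theorem \ref{thm:kernel}(ii) gives
\begin{equation}\label{neg}
\int_0^\infty w(s)\Gamma_h(s)^-\dd s\lesssim h^{2+2m-d}e^{-\nu_1R}.
\end{equation}
Fix $\Lambda\ge C_1$ with $C/\Lambda\le\nu_1/4$, where $C$ is the constant in the exponent of Theorem \ref{thm:kernel}(i). Let $\Lambda'\ge2\Lambda$, and consider the times $s=h^2\sigma$ with $\Lambda(1+R)\le\sigma\le\Lambda'(1+R)$. If $C_*$ is large and $c_*$ is small, depending on $\Lambda'$, these times satisfy $s\le C_*h/2$ and $\kappa s\le1+\nu_1R/4$. Hence
\[
\int_0^\infty w(s)\Gamma_h(s)^+\dd s\ge c\,h^{2+2m-d}e^{-\nu_1R/2}\int_{\Lambda(1+R)}^{\Lambda'(1+R)}\sigma^{m-d/2}\dd\sigma,
\]
with $c$ independent of $\Lambda'$.

If $(d,m)\ne(3,0)$, the last integral is at least $\log(\Lambda'/\Lambda)$. A large $\Lambda'$ then makes this lower bound at least twice the bound \eqref{neg}. If $(d,m)=(3,0)$, the integral is $\gtrsim(1+R)^{-1/2}$, and the same comparison holds for $R\ge R_0$. The last assertion follows from \eqref{neg}.
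\end{proof}

We say that the discretization is \emph{of nonnegative type} if $k=1$ and the element stiffness matrices have nonpositive off-diagonal entries. Examples are linear elements on nonobtuse tetrahedra and trilinear elements on cubes.

\begin{lemma}\label{lem:phi}
After reducing $c_*$, the following holds for $h\le h_0$, $\kappa h^2\le c_*$ and $\tau\ge C_*h$. The kernels $E$ and $\Phi_1$ are positive. The kernels $\Phi_0$ and $\Phi_2$ are nonnegative if $d\le2$, or if $d=3$ and the discretization is of nonnegative type.
\end{lemma}

\begin{proof}
Everything except the last case follows from Theorem \ref{thm:kernel}(iii) and Lemma \ref{lem:int}. In the last case it suffices to treat $\Phi_2$. Fix $y$, and set $v=\Phi_2(\cdot,y)\in V_h$ and $w(s)=(1-s/\tau)e^{-\kappa s}$. Integration by parts gives
\[
L_hv=\Gamma_h(0)(\cdot,y)-r,\qquad r=-\int_0^\tau w'(s)\Gamma_h(s)(\cdot,y)\dd s .
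\]
Here $|w'|\le\kappa+1/\tau$, $\int_0^\tau|w'|=1$ and $|\Gamma_h(s)|\lesssim1+\max(s,h^2)^{-3/2}$. Therefore $\|r\|_\infty\lesssim(c_*+h)h^{-3}$.

Let $\phi_i\ge0$ be the nodal basis functions, and let $\mathcal N$ be the set of nodes at distance less than $R_0h$ from $y$. By Lemma \ref{lem:int}, $v$ is positive at all nodes outside $\mathcal N$. At those adjacent to $\mathcal N$ it is at least $b/h$, with $b>0$ independent of $c_*$.

Let $z\in{\rm span}\{\phi_i:i\in\mathcal N\}$ solve $(\nabla z,\nabla\phi_i)=(r,\phi_i)$ for $i\in\mathcal N$. Its support has diameter $O(h)$. The Friedrichs and inverse inequalities give $\|z\|_\infty\lesssim h^2\|r\|_\infty$, so $\|z\|_\infty\le b/h$ for small $c_*$ and $h_0$. Furthermore,
\[
(\nabla(v+z),\nabla\phi_i)=\phi_i(y)\ge0,\qquad i\in\mathcal N .
\]
The stiffness matrix has zero row sums. Its principal submatrix on $\mathcal N$ is positive definite with nonpositive off-diagonal entries, so it has a nonnegative inverse. Hence $v+z\ge b/h$ on $\mathcal N$. Thus $v\ge0$ at every node, and therefore everywhere.
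\end{proof}

We call a scheme \emph{order preserving} if $u_h^n\ge v_h^n$ implies the same inequality for all stages and for the new values. All such inequalities are meant at every point, not only at the nodes.

\begin{theorem}[MBP for the EIFE1 and EIFE2 schemes]\label{thm:eife}
Let Assumptions \ref{as:mesh} and \ref{as:f} hold. There are constants $h_0,c_*,C_*$, independent of $f$, with the following property. Suppose that
\[
h\le h_0,\qquad \kappa h^2\le c_*,\qquad \tau\ge C_*h .
\]
If $d=3$ and the discretization is not of nonnegative type, suppose also that $\kappa\tau^{3/2}\le c_*h$. Then, for each of the three boundary conditions, the schemes \eqref{eife1} and \eqref{eife2} satisfy
\[
\|u_h^0\|_\infty\le\beta\quad\Longrightarrow\quad\|u_h^n\|_\infty\le\beta\ \text{ and }\ \|U^n\|_\infty\le\beta\quad\text{for all }n\ge0 .
\]
For the Neumann and periodic conditions they are also order preserving.
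\end{theorem}

\begin{proof}
On $X$, the constants $\pm\beta$ are fixed by every stage. It therefore suffices to prove order preservation on $X$. Let $z\ge0$ be the difference of two values at $t_n$. The corresponding differences in \eqref{eife1} and \eqref{eife2} are
\[
Z_1=Ez+\Phi_0(q_1z),\qquad Z_2=Ez+\Phi_1(q_1z)+\Phi_2(q_2Z_1),
\]
where the difference quotients $q_1,q_2$ of $f_\kappa$ take values in $[0,2\kappa]$. If $d\le2$ or the discretization is of nonnegative type, Lemma \ref{lem:phi} gives $Z_1,Z_2\ge0$.

In the remaining case we have $\kappa\tau\le\kappa\tau^{3/2}/h\le c_*$. By Lemma \ref{lem:int},
\[
\Phi_0,\ \Phi_2\ \ge\ -Ch^{-1}\mathbf 1_{\{\rho<R_0h\}}\ \ge\ -Ch^2G_h .
\]
For $\rho<R_0h$, Theorem \ref{thm:kernel} gives $E\gtrsim\tau^{-3/2}\ge\kappa/(c_*h)$. Thus $E\ge2\kappa\Phi_0^-$ for small $c_*$, and $Z_1\ge0$.

For the second stage, note that $\Gamma_h(s)^+\lesssim\Theta_h(s)$ for $s\le h^2$, by Lemma \ref{lem:fe}(ii). Theorem \ref{thm:kernel}(ii) and \eqref{intpos} with $m=1$ then give
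\[
G_h|\Phi_0|\lesssim\int_0^\tau e^{-\kappa s}\big(\Gamma_h(s)^++\Theta_h(s)\big)\dd s
\lesssim\frac1{h^2}\int_0^\tau se^{-\kappa s}\Gamma_h(s)^+\dd s+\frac{e^{-\nu_1\rho/h}}h
\lesssim\frac\tau{h^2}\Phi_1 .
\]
Since also $G_hE\lesssim E$, we obtain
\[
\Phi_2(q_2Z_1)\ge-C\kappa h^2G_hZ_1\ge-C\kappa h^2Ez-C\kappa\tau\,\Phi_1(q_1z).
\]
Hence $Z_2\ge(1-Cc_*)\big(Ez+\Phi_1(q_1z)\big)\ge0$ for small $c_*$.
\end{proof}

\begin{remark}
For general $D$, replace $\tau$ by $D\tau$ and $\kappa$ by $\kappa/D$. The condition $\kappa h^2\le c_*D$ says that the mesh resolves the interface width. The condition $D\tau\ge C_*h$ is demanding for small $D$. In particular, the coarsening simulation of \cite{HJX} has $D\tau\ll h$ and is not covered. Section \ref{sec:sharp} shows that this condition cannot be removed.
\end{remark}

\begin{remark}
Apply Lemma \ref{lem:int} with $\kappa=1/\tau$ and $w(s)=s^me^{-s/\tau}$, where $\tau\ge h^2/c_*$. It shows that the backward Euler operator $(I+\tau L_h)^{-1}P_h$ is positive on $X$ when $d\le2$, and that its square is positive when $d=3$. These operators are therefore maximum-norm contractions for all three boundary conditions. In the plane, the lower bound $\tau\gtrsim h^2$ of \cite{Fujii} thus gives contractivity for every degree and without acuteness.
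\end{remark}

\subsection{Schemes of arbitrary order in space and time}

\begin{theorem}[MBP for the IFRK schemes]\label{thm:ifrk}
Let Assumptions \ref{as:mesh} and \ref{as:f} and condition \eqref{nodes} hold. There are constants $c',C'>0$, depending also on the Runge--Kutta coefficients but not on $f$, with the following property. If
\[
h\le h_0,\qquad \tau\ge C'h,\qquad\kappa\tau\le c'
\]
and $\|u_h^0\|_\infty\le\beta$, then all stages and all values $u_h^n$ of \eqref{ifrk} lie in $[-\beta,\beta]$, for each of the three boundary conditions. For the Neumann and periodic conditions the scheme is also order preserving.
\end{theorem}

\begin{proof}
Choose $C'$ so that $(c_i-c_j)\tau\ge C_*h$ whenever $c_i>c_j$. Let $z\ge0$ be the difference of two values at $t_n$, and put $Y_i=\Gamma_h(c_i\tau)z\ge0$. Note that $Y_1=z$. If $a_{ij}\ne0$, then
\[
\big|\Gamma_h\big((c_i-c_j)\tau\big)\big|\,Y_j\le CY_i .
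\]
For $c_i>c_j$ this follows from positivity and the semigroup property. For $c_i=c_j>0$ it follows from $|P_h|\lesssim G_h$ and Theorem \ref{thm:kernel}(iii).

Let $Z_i$ be the differences of the stages. We claim that $|Z_i-Y_i|\le\frac12Y_i$. This is clear for $i=1$. If it holds for all $j<i$, then
\[
|Z_i-Y_i|\le\tfrac32C\kappa\tau\sum_j|a_{ij}|\,Y_i\le\tfrac12Y_i
\]
for small $c'$. Hence all $Z_i$ are nonnegative. Comparison with the fixed points $\pm\beta$ on $X$ completes the proof.
\end{proof}

Since neither discretization has been modified, the usual accuracy is retained. We verify this in the periodic case, where IFRK methods have no order reduction.

\begin{theorem}[Error estimate for the IFRK schemes]\label{thm:error}
In the setting of Theorem \ref{thm:ifrk}, let the boundary condition be periodic and let the Runge--Kutta method have order $p$. Suppose that $f$ and $u_0$ are smooth and $\|u_0\|_\infty\le\beta$. Take $u_h^0=\beta I_hu_0/\max(\beta,\|I_hu_0\|_\infty)$. Then $\|u_h^n\|_\infty\le\beta$ for all $n$, and
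\[
\|u_h^n-u(t_n)\|_0\le C(\tau^p+h^{k+1}),\qquad t_n\le T,
\]
where $C$ depends also on $u_0$, $f$, $T$ and the Runge--Kutta method.
\end{theorem}

\begin{proof}
The maximum bound is Theorem \ref{thm:ifrk}. It allows us to replace $f$ by a smooth extension with compact support in $u$. Since $\|I_hu_0-u_0\|_\infty\lesssim h^{k+1}$, the initial error is $O(h^{k+1})$.

Let $Y_i$ be the stages of \eqref{ifrk} with $\Gamma$ in place of $\Gamma_h$, started from $u(t_n)$. By \eqref{nodes}, they are smooth functions of $\tau\ge0$ with values in every Sobolev space. At $\tau=0$, the derivatives of $Y_{s+1}$ and of $u(t_n+\tau)$ are finite expressions in $L$, $f$ and $u(t_n)$. They agree up to order $p$ when $L$ is replaced by a bounded Fourier truncation, because the scheme is then the Runge--Kutta method applied to the ordinary differential equation for $e^{(t-t_n)L}u$. Removing the truncation in these expressions gives $\|Y_{s+1}-u(t_{n+1})\|_1\lesssim\tau^{p+1}$.

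Let $R_h$ be the Ritz projection for $I+L$. For smooth $w$ and $v(t)=\Gamma(t)w$, the function $e=\Gamma_h(t)R_hw-R_hv$ satisfies $e(0)=0$ and $e_t+L_he=(P_h-R_h)(v_t-v)$. Thus $\|e(t)\|_0\lesssim th^{k+1}$. Consequently the functions $R_hY_i$ satisfy \eqref{ifrk} with defects $O(\tau h^{k+1})$ in $L^2$. As $\Gamma_h(t)$ is an $L^2$ contraction, $e^n=u_h^n-R_hu(t_n)$ satisfies
\[
\|e^{n+1}\|_0\le(1+C\tau)\|e^n\|_0+C\tau(\tau^p+h^{k+1}).
\]
The discrete Gronwall inequality finishes the proof.
\end{proof}

\begin{remark}
With $p=k+1$ and $\tau=C'h$, the two errors are balanced. We obtain an order-preserving scheme of order $k+1$, for any $k$, on any quasi-uniform family of meshes. This is consistent with the second-order barrier for local positivity-preserving semi-discretizations, which requires positivity for arbitrarily small times.
\end{remark}

\section{Sharpness of the time step condition}\label{sec:sharp}

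We now show that the lower bound $\tau\gtrsim h$ is necessary, already for the discretization of \cite{HJX}. When $f=0$ and $\kappa=0$, all the schemes above reduce to $u_h^{n+1}=\Gamma_h(\tau)u_h^n$.

\begin{theorem}[Failure of the MBP for small time steps]\label{thm:sharp}
Consider multilinear elements on the uniform periodic mesh of $(0,1)^d$ with edge length $h=1/N$. There is $c>0$ such that, for all large $N$ and all $0<\tau\le ch$, some $v\in V_h$ with $0\le v\le1$ satisfies $\max\Gamma_h(\tau)v>1$.
\end{theorem}

\begin{proof}
Let $\phi$ be the hat function in the variable $x_1$ centered at $0$, and take $v=1-\phi$. We must show that $\Gamma_h(\tau)\phi$ has a negative value. Its value at $x_1=jh$ is $\sum_{l\in\mathbb Z}y_{j+lN}$, where, with $n=\tau/h^2$,
\[
F(\xi)=\sum_{j\in\mathbb Z}y_je^{ij\xi}=\exp\Big(-6n\,\frac{1-\cos\xi}{2+\cos\xi}\Big).
\]
We have $y_{-j}=y_j$ and $y_0\ge\min F=e^{-12n}$. Since $\cosh1<2$, the function $F-1$ is holomorphic and $\lesssim ne^{Cn}$ in modulus on $|{\rm Im}\,\xi|\le1$. Hence
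\begin{equation}\label{tail}
|y_j|\lesssim ne^{Cn-|j|},\qquad j\ne0 .
\end{equation}
The identity $(2+\cos\xi)^2F'=-18n\sin\xi\,F$ gives the recurrence
\begin{equation}\label{rec}
(j-2)y_{j-2}+\big(8(j-1)-36n\big)y_{j-1}+18jy_j+\big(8(j+1)+36n\big)y_{j+1}+(j+2)y_{j+2}=0 .
\end{equation}

Let $j_*=\lceil9n\rceil+3$ and $Y=\max_{|j-j_*|\le2}|y_j|$. At $j=j_*$, all five coefficients in \eqref{rec} lie in $[j_*/2,18j_*]$. Therefore $y_j\le-Y/144$ for some $j$ with $|j-j_*|\le2$.

To bound $Y$ from below, solve \eqref{rec} for $y_{j-2}$ successively for $j=j_*,\dots,3$. This gives
\[
\max(|y_1|,|y_2|,|y_3|)\le Y\prod_{i=1}^{j_*}C\Big(1+\frac{j_*}i\Big)\le(4C)^{j_*}Y .
\]
At $j=1$ the recurrence reads $17y_1+(16+36n)y_2+3y_3=36ny_0$. It follows that $Y\ge ne^{-C(n+1)}$.

If $N\ge C(n+1)$ with $C$ large, then \eqref{tail} shows that $\sum_{l\ne0}|y_{j+lN}|<Y/144$ for $|j-j_*|\le2$. One nodal value is then negative. Finally, $\tau\le ch$ means $n\le cN$, so $N\ge C(n+1)$ holds for small $c$ and large $N$.
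\end{proof}

\section{Conclusions}\label{sec:con}

In this paper, we have shown that on quasi-uniform meshes, mass lumping, angle conditions and low degree are needed for the parabolic maximum principle only at times of order $h$ or smaller. After such a time, the Galerkin semigroup of any degree is an exact contraction in the maximum norm, and the order of this waiting time is optimal. As a result, the stabilized EIFE schemes and IFRK schemes of every order preserve the maximum bound with unmodified finite elements, under the step size conditions of Theorems \ref{thm:eife} and \ref{thm:ifrk}. Our proof does not give practical values for the constants, and it would be useful to determine them for common elements. Locally refined meshes, and conditions under which the Dirichlet kernel is positive up to the boundary, are left for future study.

\begin{thebibliography}{99}\small
\bibitem{BJK} G. R. Barrenechea, V. John, P. Knobloch, Finite element methods respecting the discrete maximum principle for convection-diffusion equations, SIAM Rev. 66 (2024).
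\bibitem{CHT} P. Chatzipantelidis, Z. Horv\'ath, V. Thom\'ee, On preservation of positivity in some finite element methods for the heat equation, Comput. Methods Appl. Math. 15 (2015).
\bibitem{Dauge} M. Dauge, Elliptic Boundary Value Problems on Corner Domains, Lecture Notes in Math. 1341, Springer, 1988.
\bibitem{Davies} E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, Amer. J. Math. 109 (1987).
\bibitem{DeA} V. De Angelis, Asymptotic expansions and positivity of coefficients for large powers of analytic functions, Int. J. Math. Math. Sci. (2003).
\bibitem{DJLQ} Q. Du, L. Ju, X. Li, Z. Qiao, Maximum bound principles for a class of semilinear parabolic equations and exponential time-differencing schemes, SIAM Rev. 63 (2021).
\bibitem{FS} E. B. Fabes, D. W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, Arch. Rational Mech. Anal. 96 (1986).
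\bibitem{Fujii} H. Fujii, Some remarks on finite element analysis of time-dependent field problems, in: Theory and Practice in Finite Element Structural Analysis, University of Tokyo Press, 1973.
\bibitem{HM} W. H\"ohn, H. D. Mittelmann, Some remarks on the discrete maximum-principle for finite elements of higher order, Computing 27 (1981).
\bibitem{HJX} J. Huang, L. Ju, Y. Xu, Efficient exponential integrator finite element method for semilinear parabolic equations, arXiv:2209.11922.
\bibitem{JLQY} L. Ju, X. Li, Z. Qiao, J. Yang, Maximum bound principle preserving integrating factor Runge--Kutta methods for semilinear parabolic equations, J. Comput. Phys. 439 (2021).
\bibitem{LP} D. Leykekhman, M. Pruitt, On the positivity of discrete harmonic functions and the discrete Harnack inequality for piecewise linear finite elements, Math. Comp. 86 (2017).
\bibitem{Li} B. Li, Analyticity, maximal regularity and maximum-norm stability of semi-discrete finite element solutions of parabolic equations in nonconvex polyhedra, Math. Comp. 88 (2019).
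\bibitem{LYZ} B. Li, J. Yang, Z. Zhou, Arbitrarily high-order exponential cut-off methods for preserving maximum principle of parabolic equations, SIAM J. Sci. Comput. 42 (2020).
\bibitem{Lorenz} J. Lorenz, Zur Inversmonotonie diskreter Probleme, Numer. Math. 27 (1977).
\bibitem{QZZ} C. Quan, P. Zheng, Z. Zhou, Maximum bound preservation of exponential integrators for Allen--Cahn equations, arXiv:2504.09874.
\bibitem{STW} A. H. Schatz, V. Thom\'ee, L. B. Wahlbin, Stability, analyticity, and almost best approximation in maximum norm for parabolic finite element equations, Comm. Pure Appl. Math. 51 (1998).
\bibitem{SZ} J. Shen, X. Zhang, Discrete maximum principle of a high order finite difference scheme for a generalized Allen--Cahn equation, Commun. Math. Sci. 20 (2022).
\bibitem{Sturm} K.-T. Sturm, Analysis on local Dirichlet spaces III. The parabolic Harnack inequality, J. Math. Pures Appl. 75 (1996).
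\bibitem{TW} V. Thom\'ee, L. B. Wahlbin, On the existence of maximum principles in parabolic finite element equations, Math. Comp. 77 (2008).
\end{thebibliography}

\end{document}
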